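\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\KT}{{\cal KT}}
\newcommand{\E}{{\cal E}}
\newcommand{\Sc}{{\cal S}}
\newcommand{\Th}{\hat{\Theta}}

\begin{document}

\title{Equilibrium theories at every temperature in the first-order
thermodynamics of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the analytic viable Horndeski theories that are states of
equilibrium in the first-order thermodynamics of gravity. Apart from
theories of Palatini type, which reduce to Einstein gravity {\em in vacuo},
they are exactly those with $G_3=G_{4,\phi}\ln X+2c\,G_4/\sqrt{2X}$. Their
temperature is the constant $c$, which can take any value. Non-dynamical
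scalars can be in equilibrium only at zero temperature, but in general their
temperature is neither zero nor arbitrary: its inverse solves a linear
equation on each time slice. This gives a sharp lower bound in one subclass,
and in another we prove, without symmetry assumptions, that the mean
temperature relaxes to a positive value on future-global solutions with
closed hyperbolic slices. Nordstr\"om gravity is shown to have temperatures
of both signs.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Jacobson's thermodynamical derivation of the Einstein equations
\cite{Jacobson} and its extension to $f(R)$ gravity \cite{Eling} suggested
that general relativity (GR) is a state of equilibrium among theories of
gravity. The first-order thermodynamics of Faraoni and Giusti \cite{FG}
makes a version of this idea quantitative. The field equations of a
scalar-tensor theory are written as $G_{ab}=T_{ab}$, with\footnote{We set
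$8\pi G$ and the speed of light to unity and use the signature
$({-}{+}{+}{+})$. A prime denotes $d/d\phi$.}
\be
T_{ab}=\rho\,u_au_b+P\,h_{ab}+2u_{(a}q_{b)}+\pi_{ab}\,,\qquad
h_{ab}=g_{ab}+u_au_b\,,
\ee
where $u^a$ is the unit normal to the level surfaces of the scalar field
$\phi$. Comparison of $q_a$ with Eckart's law of heat conduction
\cite{Eckart} gives the product $\KT$ of a conductivity and a
``temperature of gravity''. The construction works for viable Horndeski
gravity \cite{Giusti},
\be
S=\int d^4x\sqrt{-g}\,\big[G_4(\phi)R+G_2(\phi,X)-G_3(\phi,X)\Box\phi\big]
\,,\qquad X\equiv-\tfrac12\nabla^c\phi\nabla_c\phi>0\,,
\label{action}
\ee
where it yields
\be
\kappa\equiv\KT=\sqrt{2X}\;\frac{G_{4,\phi}-XG_{3,X}}{G_4}
\label{KT}
\ee
if $\nabla^a\phi$ is future-pointing. This class is the natural setting for
the formalism: in a much larger family of higher-derivative actions, it is
all that survives Eckart's relations together with covariant degeneracy
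\cite{Pereira}.

Faraoni, Giusti, Jose, and Giardino \cite{FGJG} asked which {\em theories},
as opposed to particular solutions, are states of equilibrium with
$\KT=$~const. They found zero temperature for vacuum Palatini $f(R)$ gravity
and for the cuscuton, arbitrary temperature for $\omega=-3/2$ Brans-Dicke
theory, and negative temperature for Nordstr\"om gravity. These examples
suggested that a non-dynamical scalar has zero or arbitrary temperature, and
that a negative temperature signals fewer degrees of freedom than in GR (see
also the review \cite{review}).

Later work added the zero-temperature family $G_3=G_{4,\phi}\ln X$
\cite{Miranda1,Miranda2} and particular cosmological solutions that approach
a non-zero constant temperature \cite{Miranda2}. A study of stealth and
de Sitter solutions found no stable equilibrium besides GR \cite{stealth}.
To our knowledge, the equilibrium theories have not been classified and none
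has been exhibited at non-zero temperature.

Here we give the classification. We call a theory an {\em equilibrium
theory} if $d\kappa/d\tau=0$ along the flow lines of all its vacuum
solutions, local ones included. This is a weak requirement, since it lets
the temperature depend on the solution and on the flow line. The difficulty
is that the field equations could enforce it through a hidden constraint,
especially when the scalar is non-dynamical. We show that this happens only
in theories of Palatini type, and that all other equilibrium theories belong
to one explicit family, with members at every temperature. We also determine
what fixes the temperature of a non-dynamical scalar, and find that neither
of the two rules suggested in \cite{FGJG} holds in general.

Section~\ref{sec:2} proves a local existence result that covers dynamical
and non-dynamical scalars alike. Section~\ref{sec:3} classifies the
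equilibrium theories, Sec.~\ref{sec:4} treats the extended cuscuton, and
Sec.~\ref{sec:5} returns to Nordstr\"om gravity. The conclusions are in
Sec.~\ref{sec:6}.

\section{Vacuum solutions of viable Horndeski gravity}
\label{sec:2}

Set $F\equiv2G_4$ and $w\equiv\sqrt{2X}$. We assume that $F>0$, $G_2$, and
$G_3$ are real analytic on an open rectangle ${\cal D}$, possibly unbounded,
of the half-plane $w>0$ with coordinates $(\phi,w)$. We orient time so that
$u^a=\nabla^a\phi/w$ is future-pointing. The opposite orientation only
reverses the sign of $\kappa$ \cite{past}.

An overdot denotes $u^c\nabla_c$ and $D_a$ is the spatial covariant
derivative. With $\Theta$ the expansion, $\sigma_{ab}$ the shear,
$\Sigma^2\equiv\sigma_{ab}\sigma^{ab}$, and $y\equiv\dot w/w$, one has
$\dot\phi=-w$, $D_aw=-w\dot u_a$, and
\be
\nabla_a\nabla_b\phi=w\left(\sigma_{ab}+\tfrac13\Theta h_{ab}
-y\,u_au_b-2u_{(a}\dot u_{b)}\right).
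\label{hessian}
\ee
Thus $(y,\dot u_a,\Theta,\sigma_{ab})$ are linear coordinates for the ten
second derivatives of $\phi$.

The effective stress-energy tensor is given by
\be
F\,T_{ab}=\nabla_a\nabla_bF-g_{ab}\Box F
+\left(G_{2,X}-G_{3,X}\Box\phi\right)\nabla_a\phi\nabla_b\phi
-2\nabla_{(a}G_3\nabla_{b)}\phi
+g_{ab}\left(G_2+\nabla^c\phi\nabla_cG_3\right).
\label{Tab}
\ee
Its projections are \cite{Giusti,Miranda1}
\be
\rho=\rho_0+\kappa\Theta\,,\qquad
P=P_0-\tfrac23M\Theta-\kappa y\,,\qquad
q_a=-\kappa\dot u_a\,,\qquad \pi_{ab}=M\sigma_{ab}\,,
\label{fluid}
\ee
where
\be
M=\frac{wF'}{F}\,,\quad
\kappa=M-\frac{w^2G_{3,w}}{F}\,,\quad
\rho_0=\frac{wG_{2,w}-G_2-w^2G_{3,\phi}}{F}\,,\quad
P_0=\frac{G_2+w^2F''-w^2G_{3,\phi}}{F}\,.
\label{coeffs}
\ee

\subsection{The scalar field equation}

We need the scalar equation as an identity valid off shell. Let
$\E_{ab}\equiv G_{ab}-T_{ab}$ and
$\bar\E_{ab}\equiv\E_{ab}-\frac12g_{ab}\E^c{}_c$. The contracted Bianchi
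identity and the Raychaudhuri identity read
\begin{align}
u^b\nabla^a\E_{ab}&=\dot\rho+(\rho+P)\Theta+\pi^{ab}\sigma_{ab}
+D_aq^a+2\dot u^aq_a\,,\label{bianchi}\\
\dot\Theta&=-\tfrac13\Theta^2-\Sigma^2+D_a\dot u^a+\dot u^a\dot u_a
-\tfrac12(\rho+3P)-\bar\E_{ab}u^au^b\,.\label{ray}
\end{align}
Insert Eqs.~(\ref{fluid}) and (\ref{ray}) into Eq.~(\ref{bianchi}). The
terms in $D_a\dot u^a$ cancel and
\be
u^b\nabla^a\E_{ab}=\Sc-\kappa\,\bar\E_{ab}u^au^b\,,
\label{id1}
\ee
with
\be
\Sc\equiv(A+I\Theta)\,y+I\,\dot u^a\dot u_a
+(M-\kappa)\left(\Sigma^2-\tfrac23\Theta^2\right)+B\Theta+C
\label{S}
\ee
and
\be
\begin{aligned}
I&=w\kappa_{,w}-\kappa\,,&
A&=w\rho_{0,w}+\tfrac32\kappa^2\,,\\
B&=\rho_0+P_0-w\kappa_{,\phi}+\kappa M-\tfrac12\kappa^2\,,\qquad&
C&=-w\rho_{0,\phi}-\tfrac12\kappa\left(\rho_0+3P_0\right).
\end{aligned}
\label{ABC}
\ee
Every vacuum solution therefore obeys $\Sc=0$. This is the scalar equation
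with the curvature eliminated, obtained in other variables in
\cite{DPSV,Miranda1}.

Diffeomorphism invariance of the action equates $\nabla^a(F\E_{ab})$ with a
multiple of $\nabla_b\phi$, the factor being proportional to the
Euler-Lagrange expression of $\phi$. Since $w\neq0$, the equations
$\E_{ab}=0$ imply the scalar field equation, and off shell
\be
h_c{}^b\,\nabla^a\E_{ab}=-M\,u^a h_c{}^b\,\E_{ab}\,.
\label{id2}
\ee

\subsection{Local existence}

Call a set of values $(\phi,w,y,\dot u_a,\Theta,\sigma_{ab})$ {\em regular}
if $\Sc=0$ and the gradient of $\Sc$ with respect to
$(y,\dot u_a,\Theta,\sigma_{ab})$ is non-zero. We now prove that

\begin{quote}
{\em every regular set of values is attained at some point by an analytic
local vacuum solution.}
\end{quote}

\noindent The proof adapts the classical analytic argument for the Einstein
equations \cite{Darmois}. The relevance of the Cauchy-Kovalevskaya (CK)
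theorem to theories with $G_3\neq0$ was noted in \cite{DPSV}. We do not
assume hyperbolicity, and we do not take the initial surface to be a level
surface of $\phi$, which is why non-dynamical scalars are covered.

By Eq.~(\ref{hessian}), regularity means that
$Z^{ab}\equiv\partial\Sc/\partial(\nabla_a\nabla_b\phi)\neq0$. A non-zero
quadratic form cannot vanish on an open cone, so there is a unit timelike
$n^a$ with $Z^{ab}n_an_b\neq0$. We look for a metric
$-(dx^0)^2+\gamma_{ij}dx^idx^j$ with $\partial_0=n$ at the origin. On
$x^0=0$ we take for $\phi$ and $\partial_0\phi$ the values given by the
quadratic polynomial that has the prescribed derivatives at the origin.

First we solve the constraints. The derivative of Eq.~(\ref{Tab}) with
respect to $\partial_0^2\phi$ is
\be
F'\left(n_an_b+g_{ab}\right)+G_{3,X}\left(\nabla_a\phi\nabla_b\phi
+2p\,n_{(a}\nabla_{b)}\phi-p^2g_{ab}\right),\qquad p\equiv n^c\nabla_c\phi\,,
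\ee
whose contraction with $n^a$ vanishes. Hence $\E_{00}$ and $\E_{0i}$ involve
only Cauchy data. On $x^0=0$ set $\gamma_{ij}=\psi^4\delta_{ij}$ and let
$k_{ij}=\frac12\partial_0\gamma_{ij}$ have only the independent components
$k_{22}$, $k_{12}$, $k_{13}$. The Hamiltonian constraint can then be solved
for $\partial_1^2\psi$, and the three momentum constraints for
$\partial_1k_{22}$, $\partial_1k_{12}$, and $\partial_1k_{13}$. The
right-hand sides are analytic in $x^i$, $\psi$, $\partial_i\psi$, $k_{ij}$,
and derivatives tangent to $x^1=0$ of order at most two for $\psi$ and one
for $k_{ij}$. This is a CK system in $x^1$. We solve it with $\psi=1$ and
$\partial_1\psi=k_{ij}=0$ on $x^1=0$. The Christoffel symbols then vanish at
the origin.

Next we evolve these data. Since $Z^{00}\neq0$, the implicit function
theorem solves $\Sc=0$ for $\partial_0^2\phi$ near the prescribed values,
and the result contains no second derivatives of the metric. The equations
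$\bar\E_{ij}=0$ then give $\partial_0^2\gamma_{ij}$. This is a CK system in
$x^0$, and its solution takes the prescribed values at the origin.

It remains to propagate the constraints. The equations $\bar\E_{ij}=0$ imply
$\E_{ij}=\gamma_{ij}\E_{00}$. With $\Sc=0$, Eqs.~(\ref{id1}) and (\ref{id2})
become a linear homogeneous first-order CK system for $\E_{00}$ and
$\E_{0i}$, with vanishing data. Therefore $\E_{ab}=0$, which completes the
proof.

\section{Equilibrium theories and $\omega=-3/2$ Brans-Dicke gravity}
\label{sec:3}

Let us find which values of $y$ occur at a given point of ${\cal D}$. There
are three cases.

(i) Suppose that $G_{3,w}\not\equiv0$. Then $M\neq\kappa$ on an open dense
subset of ${\cal D}$. At a point of this subset choose any $y$, set
$\dot u_a=0$, and take $|\Theta|$ large. The equation $\Sc=0$ fixes a
positive value of $\Sigma^2$. These values are regular because
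$\partial\Sc/\partial\sigma^{ab}=2(M-\kappa)\sigma_{ab}\neq0$.

(ii) If $G_{3,w}\equiv0$, an integration by parts absorbs $G_3$ into $G_2$
and we may set $G_3=0$. Then
\be
\kappa=M\,,\qquad I=0\,,\qquad B=\frac{wG_{2,w}}{F}+\frac32M^2\,,\qquad
A=wB_{,w}-B\,.
\ee
Suppose that $B\not\equiv0$. Wherever $B\neq0$, and for any $y$, the choice
$\Theta=-(Ay+C)/B$ gives regular values.

(iii) In the remaining case $G_3=0$ and $B\equiv0$. Then $A\equiv0$ and, for
some function $U(\phi)$,
\be
G_2=-\frac{3F'^2}{4F}\,w^2-FU\,,\qquad \Sc=-wF\left(\frac UF\right)'.
\label{BD}
\ee
Where $F'\neq0$ this is $\omega=-3/2$ Brans-Dicke theory. In terms of
$\hat g_{ab}=Fg_{ab}$ its Lagrangian is $\hat R/2-U/F$. If $U/F$ is a
constant $\Lambda$, then $g_{ab}=\hat g_{ab}/F$ is a solution for any $\phi$
and any $\hat g_{ab}$ with $\hat R_{ab}=\Lambda\hat g_{ab}$, and again every
$y$ occurs. If $U/F$ is not constant, $\phi$ must lie at one of the isolated
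zeros of $(U/F)'$. There are then no vacuum solutions with $w>0$: the theory
reduces {\em in vacuo} to GR with a cosmological constant and has zero
temperature, as found in \cite{FGJG}. We say that such a theory is of
{\em Palatini type}, since Palatini $f(R)$ gravity is the standard example.

By Sec.~\ref{sec:2}, in every theory not of Palatini type all real values of
$y$ are attained by vacuum solutions, over an open dense subset of
${\cal D}$. For any analytic function $Q(\phi,w)$,
\be
\dot Q=w\left(y\,Q_{,w}-Q_{,\phi}\right).
\label{Qdot}
\ee
Hence $Q$ is conserved on all vacuum solutions only if it is a constant. For
$Q=\kappa$ this requires $w^2G_{3,w}=wF'-cF$ with $c$ constant, which
integrates to $G_3=F'\ln w+cF/w$. The converse is immediate. We have proved
our main result:

\begin{quote}
{\em An analytic viable Horndeski theory is an equilibrium theory if and
only if it is of Palatini type or, up to an additive function of $\phi$,}
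\be
G_3=G_{4,\phi}\ln X+\frac{2c\,G_4}{\sqrt{2X}}
\label{iso}
\ee
{\em for a real constant $c$. In the second case $G_2$ and $G_4$ are
unrestricted and $\KT=c$ on all solutions.}
\end{quote}

\noindent For $c=0$ one recovers the family of
Refs.~\cite{Miranda1,Miranda2}, which contains the cuscuton. The equality
$\KT=c$ is an identity, so it persists in the presence of minimally coupled
matter.

The argument applies to any function $Q$, so it also covers other
definitions of the temperature in terms of $\phi$ and $X$. Moreover,
Eq.~(\ref{Qdot}) shows that even the one-sided law $\dot\kappa\leq0$ cannot
hold on all solutions unless $\kappa$ depends on $\phi$ alone.

One might hope to obtain further equilibria by discarding configurations
with ghosts or gradient instabilities. This does not help. Suppose that
$\dot\kappa=0$ only on some non-empty open subset ${\cal O}$ of the regular
values. By regularity, ${\cal O}$ projects onto an open subset of
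${\cal D}$. If $\kappa_{,w}\not\equiv0$, shrink ${\cal O}$ so that
$\kappa_{,w}\neq0$ on it. At fixed $(\phi,w)$, an open piece of the
hypersurface $\Sc=0$ then lies in the hyperplane
$y=\kappa_{,\phi}/\kappa_{,w}$. The polynomial $\Sc$ must vanish on this
whole hyperplane, so that $I=M-\kappa=B=0$. By analyticity we are in
case~(iii), which has no regular values, a contradiction. Thus
$\kappa_{,w}\equiv0$, Eq.~(\ref{Qdot}) gives $\kappa_{,\phi}\equiv0$, and
Eq.~(\ref{iso}) follows again.

\subsection{Isothermal Horndeski gravity}

The theories (\ref{iso}) with $c\neq0$ have $I=-c\neq0$, so $\Sc$ contains
$y$ and the scalar is dynamical. They need not be pathological. For any
$c>0$ consider
\be
{\cal L}=\frac R2-3c^2\left(1+\ln w\right)-\frac cw\,\Box\phi\,,
\label{example}
\ee
for which $\kappa=c$, $M=0$, $\rho_0=3c^2\ln w$, and $P_0=-3c^2(1+\ln w)$.
In a spatially flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe
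with Hubble function $H$, the equations $3H^2=\rho$ and
$2\dot H=-(\rho+P)$ give
\be
H(H-c)=c^2\ln w\,,\qquad \dot H=-\frac{3c^2\,(H-c)}{3c-2H}\,.
\ee
All such universes with $H<3c/2$ converge to the de Sitter solution $H=c$,
$w=1$.

The kinetic and gradient coefficients of scalar perturbations are read off
the principal part of $\Sc$ \cite{DPSV}. On this solution they are
\be
\frac{\partial\Sc}{\partial y}=A+3HI=\frac{3c^2}{2}\,,\qquad
\frac{\partial\Sc}{\partial\Theta}=4cH+B=\frac{c^2}{2}\,.
\ee
Both have the same sign as for a canonical scalar, and their ratio is the
squared sound speed $c_s^2=1/3$. Tensor modes propagate as in GR. There is
thus, at every positive temperature, an equilibrium theory with a de Sitter
attractor free of ghosts and of gradient instabilities.

\section{Extended cuscuton gravity}
\label{sec:4}

The scalar is non-dynamical when $\Sc$ does not contain $y$, that is, when
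$I=A=0$. By Eq.~(\ref{ABC}) this means
\be
\kappa=f(\phi)\,w\,,\qquad \rho_0=U(\phi)-\tfrac34\kappa^2\,.
\label{nondyn}
\ee
Setting $m\equiv F'/F$ and $b\equiv m-f$, integration of Eq.~(\ref{coeffs})
gives
\be
G_3=Fb\ln w\,,\qquad
G_2=F\left(\mu w-U-\tfrac34f^2w^2\right)+(Fb)'\,w^2\left(\ln w-1\right),
\label{ext}
\ee
where $F$, $f$, $U$, and $\mu$ are free functions of $\phi$. This is the
Horndeski sector of the extended cuscuton, which has no propagating scalar
mode in the unitary gauge \cite{ITK}. Equivalent expressions appear in
\cite{Miranda1,Miranda2}. The cuscuton has $f=m=0$, while case~(iii) above
has $b=\mu=0$.

The function $fw$ is constant on ${\cal D}$ only if $f=0$. By
Sec.~\ref{sec:3}, {\em a non-dynamical theory is an equilibrium theory if
and only if $f=0$ or it is of Palatini type}, and its temperature is then
zero. In all other cases there are vacuum solutions of non-zero temperature.
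We now ask what determines it.

Use $t=-\phi$ as time. The lapse is $N=1/w$, we have $\dot u_a=D_a\ln N$,
and $\partial_t$ denotes the derivative along $Nu^a$. Substituting
Eq.~(\ref{ext}) gives
\be
\begin{aligned}
P_0&=-U+\mu w+\left(f'+fm-\tfrac34f^2\right)w^2\,,\\
B&=\mu w+2fb\,w^2\,,\qquad
C=\left(fU-U'\right)w-\tfrac32f\mu\,w^2-\tfrac32f^2b\,w^3\,.
\end{aligned}
\ee
In terms of the shifted expansion
\be
\Th\equiv\Theta-\tfrac32\kappa\,,
\ee
the lapse drops out of both the Hamiltonian constraint and $\Sc/w=0$, which
become
\begin{align}
{}^{(3)}\!R&=2U+\Sigma^2-\tfrac23\Th^2\,,\label{ham}\\
{\cal Q}&\equiv b\left(\Sigma^2-\tfrac23\Th^2\right)+\mu\Th+fU-U'=0\,.
\label{Q}
\end{align}
Let $\nu\equiv m-\frac32f$. Equation~(\ref{ray}) and the trace-free part of
the spatial field equations give
\begin{align}
\partial_t\Th&=D^aD_aN-\left(\tfrac13\Th^2+\Sigma^2-U\right)N
+\nu\Th-\tfrac32\mu\,,\label{ev1}\\
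\tfrac12\partial_t\Sigma^2&=\sigma^{ab}D_aD_bN
-\left(\Th\Sigma^2+\sigma^{ab}\,{}^{(3)}\!R_{ab}\right)N+\nu\Sigma^2\,.
\label{ev2}
\end{align}
In Eq.~(\ref{ev1}), the terms in $y$ and $f'$ cancel between $\dot\Theta$
and $\frac32\dot\kappa$.

Now impose $\partial_t{\cal Q}=0$. Since $N=f/\kappa$ and $f$ is constant on
each slice, wherever $f\neq0$ we obtain
\be
\left[-\left(\lambda h^{ab}+2b\,\sigma^{ab}\right)D_aD_b+W\right]
\frac{1}{\KT}=\frac sf\,,
\label{elliptic}
\ee
where
\be
\begin{aligned}
\lambda&=\mu-\tfrac43b\,\Th\,,\\
W&=\lambda\left(\tfrac13\Th^2+\Sigma^2-U\right)
+2b\left(\Th\Sigma^2+\sigma^{ab}\,{}^{(3)}\!R_{ab}\right),\\
s&=\nu\left(\lambda\Th+2b\Sigma^2\right)-\tfrac32\lambda\mu
-{\cal Q}_{,\phi}\,,
\end{aligned}
\ee
and ${\cal Q}_{,\phi}$ is taken at fixed $\Th$ and $\Sigma^2$.

Equation~(\ref{elliptic}) replaces the effective heat equation of dynamical
theories. It is linear in the inverse temperature, contains no time
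derivatives, and has coefficients fixed by the data
$(h_{ab},\sigma_{ab},\Th)$ on the slice. The eigenvalues of $\sigma_{ab}$
are at most $\sqrt{2/3}\,\Sigma$ in modulus, so the equation is elliptic if
$|\lambda|>\sqrt{8/3}\,|b|\Sigma$. If this inequality and $\lambda W>0$ hold
on a closed slice, the maximum principle shows that these data determine the
temperature uniquely. The operator vanishes identically only for $b=\mu=0$,
which explains why the arbitrary temperature of \cite{FGJG} appeared in
$\omega=-3/2$ Brans-Dicke theory.

\subsection{A lower bound on the temperature}

Let $b=0$ and $f\mu\neq0$. These theories are conformally related to the
cuscuton. Equation~(\ref{Q}) gives $\Th=(U'-fU)/\mu$, a function of $\phi$
alone, and Eq.~(\ref{ev1}) becomes
\be
-D^aD_aN+\left(\Sigma^2+W_0\right)N=s_0\,,\qquad
W_0\equiv\tfrac13\Th^2-U\,,\qquad
s_0\equiv\Th'-\tfrac12f\Th-\tfrac32\mu\,.
\ee
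Consider a closed connected slice with $W_0>0$. We argue as for the lapse of
a constant mean curvature foliation in GR \cite{FM}. Integration over the
slice gives $s_0>0$. The function $v=s_0/W_0-N$ satisfies
$(-D^aD_a+W_0)v=\Sigma^2N\geq0$, hence $v\geq0$ and
\be
|\KT|\geq\frac{|f|\,W_0}{s_0}>0
\label{third}
\ee
everywhere on the slice. By the strong maximum principle, equality at one
point forces $v\equiv0$ and $\sigma_{ab}\equiv0$.

The bound is sharp. For $N=s_0/W_0$ one checks that
$\partial_tW_0=-\frac23N\Theta W_0$, so the FLRW metric with this lapse and
compact hyperbolic slices of scalar curvature $-2W_0$ is a solution, and it
saturates (\ref{third}). For example, if $f>0$, $\mu<0$, and $U<0$ are
constants, then $\KT\geq2fU/(3\mu)$ at all times on every spatially closed
vacuum solution. Zero temperature is unattainable in this theory, although
no scalar mode propagates.

\subsection{Relaxation to a positive temperature}

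Now let $\mu=0$ and let $m<0$, $f>0$, and $U<0$ be constants, so that $b<0$.
Define
\be
\kappa_0\equiv\sqrt{\frac{2fU}{3b}}>0\,.
\ee
Equations~(\ref{Q}) and (\ref{ham}) read
\be
\Th^2=\tfrac32\Sigma^2+\tfrac94\kappa_0^2\,,\qquad
{}^{(3)}\!R=2U-\tfrac32\kappa_0^2<0\,.
\label{cons}
\ee
The first of these makes Eq.~(\ref{elliptic}) elliptic for any shear. It
also shows that $\Th$ never vanishes. We take the branch $\Th<0$, which
contains the static solution with hyperbolic slices, $\sigma_{ab}=\Theta=0$,
and $\kappa=\kappa_0$. On this branch
\be
E\equiv|\Th|-\tfrac32\kappa_0\geq0\,,\qquad
\Theta=\tfrac32\left(\kappa-\kappa_0\right)-E\,,
\label{E}
\ee
and $E$ vanishes only where the shear does.

Consider any vacuum solution on this branch with closed slices of volume
$V(t)$. From $N\kappa=f$ and Eqs.~(\ref{ev1}), (\ref{cons}), and (\ref{E}),
\begin{align}
\frac{dV}{dt}&=\int N\Theta\,dV
=\int\left(\tfrac32f-\tfrac32\kappa_0N-EN\right)dV\,,\label{dV}\\
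\frac{d}{dt}\int|\Th|\,dV
&=-\int\left[\left(\tfrac23\Th^2-\Sigma^2+U\right)N+m\Th\right]dV
=|m|\int\left(\frac{3\kappa_0^2}{2f}\,N-\frac32\kappa_0-E\right)dV\,.
\end{align}
The terms without $E$ cancel in the combination
\be
{\cal H}\equiv V+\frac{f}{|m|\kappa_0}\int|\Th|\,dV\,,\qquad
\frac{d{\cal H}}{dt}=-\int E\left(N+\frac{f}{\kappa_0}\right)dV\leq0\,.
\label{H}
\ee
Thus ${\cal H}$ is a Lyapunov functional, stationary only on shear-free
slices. It plays the role that the reduced Hamiltonian of Fischer and
Moncrief \cite{FM} plays in GR.

Let $d{\cal V}=N\,dt\,dV$ be the four-volume element on a slab
$0\leq t\leq t_1$. Equation~(\ref{H}) gives $V(t)\leq{\cal H}(0)$ and
$\int E\,d{\cal V}\leq{\cal H}(0)$. Integrating Eq.~(\ref{dV}) in time,
\be
\left|\int\left(\kappa-\kappa_0\right)d{\cal V}\right|
=\frac23\left|V(t_1)-V(0)+\int E\,d{\cal V}\right|
\leq\frac43\,{\cal H}(0)\,.
\label{excess}
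\ee

Suppose, in addition, that the slices have negative Yamabe invariant
${\cal Y}$, as closed hyperbolic manifolds do \cite{Anderson}. A metric of
constant negative scalar curvature minimizes the Yamabe functional in its
conformal class, so ${}^{(3)}\!R\,V^{2/3}\leq{\cal Y}$. Hence
$V\geq V_{\rm min}\equiv({\cal Y}/{}^{(3)}\!R)^{3/2}$ and
$\int\kappa\,d{\cal V}=f\int V\,dt\geq fV_{\rm min}t_1$. Dividing
Eq.~(\ref{excess}) by this quantity, the four-volume average
$\langle\KT\rangle$ over the slab obeys
\be
\left|1-\frac{\kappa_0}{\langle\KT\rangle}\right|
\leq\frac{4\,{\cal H}(0)}{3fV_{\rm min}\,t_1}\,.
\label{relax}
\ee
No symmetry or smallness has been assumed. On every such solution that
exists for all $t\geq0$, the mean temperature tends to $\kappa_0>0$ rather
than to the GR value.

\section{Nordstr\"om gravity}
\label{sec:5}

The vacuum solutions of Nordstr\"om gravity are $g_{ab}=\Omega^2\eta_{ab}$,
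where $\Omega>0$ solves the wave equation of the Minkowski metric
$\eta_{ab}$. With $F=\phi=\Omega^{-2}$, each of them also solves the theory
(\ref{BD}) with $U=0$, a correspondence already noted in \cite{FGJG}. The
vacuum heat flux $q_a=-G_{cd}u^ch_a{}^d$ depends only on the metric and on
the future-pointing normal to the level surfaces, and these are the same in
the two descriptions. The two temperatures must therefore coincide:
\be
\KT=-\frac{\dot F}{F}=\frac{2\dot\Omega}{\Omega}\,.
\ee
The negative value found in \cite{FGJG} is the case $\dot\Omega<0$. Its
apparent contrast with scalar-tensor gravity comes from aligning $u^a$ with
$\nabla^a\Omega$ in one theory and with $\nabla^a\phi$ in the other, although
these vectors are antiparallel. The dependence of the sign on the
orientation was pointed out for scalar-tensor gravity in \cite{past}, where
the Nordstr\"om result was still attributed to the number of degrees of
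freedom.

Both signs do occur. The functions
\be
\Omega_\pm=e^{\pm x^0}\cosh x^1
\ee
are positive solutions of the wave equation with everywhere timelike
gradient. They have $\dot\Omega_\pm=\pm1/\cosh x^1$ and
\be
\KT=\pm\frac{2\,e^{\mp x^0}}{\cosh^2x^1}\,.
\ee
The acceleration $\dot u_a=\tanh x^1\,D_ax^1$ is non-zero for $x^1\neq0$, so
Eckart's relation identifies these temperatures without ambiguity.

\section{Conclusions}
\label{sec:6}

The search for equilibrium theories begun in \cite{FGJG} has a complete
answer in analytic viable Horndeski gravity. Besides the theories of
Palatini type there is only the family (\ref{iso}). Its zero-temperature
members include the cuscuton. Its other members have a propagating scalar,
and at each positive temperature there is one with a healthy de Sitter
attractor. Constancy of $\KT$, which is the notion of equilibrium used in
\cite{FGJG}, therefore does not single out GR. It should not be confused
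with the absence of heat flow, since $q_a=-c\,\dot u_a$ in these theories.

The temperature does not count degrees of freedom. Nordstr\"om gravity can
be hotter than GR, and so can the extended cuscuton, which has the same
propagating modes as GR. What the absence of a scalar mode changes is the
law obeyed by the temperature: the evolution equation is replaced by the
instantaneous equation (\ref{elliptic}), and equilibrium of the whole theory
becomes possible only at $\KT=0$.

These results refer to the Jordan frame and to timelike scalar field
gradients. The stability of the theory (\ref{example}) was checked for flat
FLRW solutions and for short-wavelength linear perturbations only. The
bounds (\ref{third}) and (\ref{relax}) are {\em a priori} estimates. We have
not proved that general data evolve for all times, nor that the relaxation
(\ref{relax}) holds pointwise, and both questions remain open.

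\end{document}
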